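\documentclass{amsart}

\usepackage[round]{natbib}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\z}{{\bf z}}
\newcommand{\w}{{\bf w}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bt}{{\bf t}}
\newcommand{\zero}{{\bf 0}}

\begin{document}

\title[Nonthreshold Initial Segments]{Nonthreshold Initial Segments of Qualitative Probability Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Edelman, Gvozdeva and Slinko found a qualitative probability order on 26 atoms with an initial segment that is not a threshold complex, and thought it unlikely that fewer than 18 atoms would do. We construct such an order on 14 atoms. We also prove that an initial segment can violate the cancellation condition $CC_4^*$, as theirs does, exactly when there are at least 19 atoms. The number of initial segment complexes turns out to be doubly exponential in the number of atoms, so that almost none of them are threshold. Finally, we disprove the conjecture that every strongly acyclic complex is an initial segment complex.
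\end{abstract}

\maketitle

\section{Introduction}

A qualitative probability order ranks the subsets of a finite set so that the comparison of two subsets does not depend on their common part. Every probability measure gives such an order, but from five atoms on there are others \citep{KPS}. The subsets ranked below a fixed one form a simplicial complex, called an initial segment complex. When the order comes from a measure this complex is threshold, that is, it consists of the losing coalitions of a weighted majority game.

Initial segment complexes were introduced by \citet{EGS}. Their main theorem gives a nonthreshold one on 26 atoms, and we know of no smaller example in the literature. It violates $CC_4^*$, the first cancellation condition that an initial segment can violate. They proved that this cannot happen on 17 or fewer atoms, and for this reason considered an example on fewer than 18 atoms unlikely. They also showed that initial segment complexes are strongly acyclic, and conjectured the converse. Games that have an acyclic desirability relation on coalitions but are not weighted have been constructed by \citet{Ei}, \citet{TZ95} and recently \citet{EH}. To refute the conjecture, however, one has to rule out all qualitative probability orders, and not only the measures.

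In this paper we construct a nonthreshold initial segment on 14 atoms. It satisfies $CC_4^*$ and violates $CC_6^*$. For $CC_4^*$ itself we find the exact answer: it can fail if and only if there are at least 19 atoms. We then show that for large $n$ there are at least $2^{2^{cn}}$ initial segment complexes on $n$ atoms, which is best possible apart from the constant $c>0$. Lastly, we give a counterexample to the conjecture on 15 vertices. All the constructions can be checked by hand. We do not determine the least number of atoms in a nonthreshold initial segment; it now lies between 9 and 14.

The paper is organised as follows. Section 2 recalls the definitions and proves $CC_4^*$ for up to 18 atoms. Section 3 describes our method of constructing orders and applies it on 19 atoms. Section 4 contains the example on 14 atoms, and Section 5 the counting theorem. In Section 6 we disprove the conjecture, and Section 7 discusses what remains open. Results of \citet{EGS} are cited by their numbers in the arXiv version.

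\section{Qualitative probability orders and cancellation conditions}

Let $[n]=\{1,\ldots,n\}$; its elements are called atoms. A \emph{qualitative probability order} on $[n]$ is a reflexive, complete and transitive relation $\preceq$ on $2^{[n]}$ such that $\emptyset\preceq A$ for all $A$ and de Finetti's axiom holds:
\[
A\preceq B\iff A\cup C\preceq B\cup C\qquad\text{whenever }(A\cup B)\cap C=\emptyset .
\]
It is \emph{linear} if it is antisymmetric, and $\prec$ denotes its strict part.

Put $T=\{-1,0,1\}$. We write $\chi(A)$ for the characteristic vector of $A$, and $\chi(B,A)=\chi(B)-\chi(A)\in T^n$. By de Finetti's axiom the comparison of $A$ and $B$ depends only on $\chi(B,A)$. We call this vector \emph{positive} if $A\prec B$. Clearly $\x$ and $-\x$ are never both positive. Moreover,
\begin{equation}\label{closed}
\text{if $\x,\y$ are positive and $\x+\y\in T^n$, then $\x+\y$ is positive.}
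\end{equation}
Indeed, in every coordinate the numbers $0,x_k,x_k+y_k$ differ by at most one from each other. Hence $\x=\chi(B,A)$ and $\y=\chi(C,B)$ for some $A,B,C$, and transitivity applies. This vector language is due to \citet{PF}.

An \emph{initial segment complex} is a family $\{X\subseteq[n]\mid X\prec Z\}$, where $\preceq$ is a qualitative probability order and $Z\subseteq[n]$. It is closed under taking subsets. A complex is \emph{threshold} if it equals $\{X\mid w(X)<q\}$ for some non-negative weights $w_k$ and some $q$, where $w(X)=\sum_{k\in X}w_k$.

\begin{defn}
A sequence $(A_1,\ldots,A_k;B_1,\ldots,B_k)$ of subsets of $[n]$ is a trading transform if $\sum_i\chi(A_i)=\sum_i\chi(B_i)$. A complex $\Delta$ satisfies $CC_k^*$ if there is no such transform with all $A_i\in\Delta$ and all $B_i\notin\Delta$.
\end{defn}

Adding up weights shows that a threshold complex satisfies $CC_k^*$ for every $k$. Initial segment complexes satisfy $CC_2^*$ and $CC_3^*$ \citep[Theorem 3]{EGS}. The first paragraph of the next proof is the argument of \citet[Theorem 5]{EGS} for $n\le17$. The second settles the case $n=18$.

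\begin{thm}\label{t18}
If $n\le18$, then every initial segment complex on $[n]$ satisfies $CC_4^*$.
\end{thm}

\begin{proof}
Suppose that $(A_1,\ldots,A_4;B_1,\ldots,B_4)$ is a trading transform with $A_i\prec B_j$ for all $i,j$. For two-element sets $I,J\subset[4]$ let
\[
{\bf d}_{I,J}=\sum_{j\in J}\chi(B_j)-\sum_{i\in I}\chi(A_i).
\]
Both ${\bf d}_{I,J}$ and $-{\bf d}_{I,J}={\bf d}_{[4]\setminus I,[4]\setminus J}$ are sums of two positive vectors. By \eqref{closed}, ${\bf d}_{I,J}$ must have a coordinate $\pm2$. An atom at which it equals $2$ lies in at least two of the $B$'s and at most two of the $A$'s. So this atom lies precisely in the $B_j$ with $j\in J$ and the $A_i$ with $i\notin I$. The value $-2$ forces the complementary pattern. One atom therefore serves at most two of the 36 pairs $(I,J)$. It follows that $n=18$ and that every atom lies in exactly two $A$'s and exactly two $B$'s.

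Writing $X^c=[n]\setminus X$, we now have $\chi(A_1,A_3^c)=-\chi(A_2,A_4^c)$. Hence $A_k^c\preceq A_i$ for some $i,k$. In the same way $B_j\preceq B_l^c$ for some $j,l$. Then
\[
A_k^c\preceq A_i\prec B_j\preceq B_l^c .
\]
Since $\chi(B_l^c,A_k^c)=\chi(A_k,B_l)$, this gives $B_l\prec A_k$, a contradiction.
\end{proof}

\section{Constructing orders from height functions}

Like \citet[Theorem 6]{EGS}, we obtain orders by breaking the ties of a system of weights. We shall allow weights of either sign and correct the signs afterwards, replacing every set $X$ by its symmetric difference $X\sd R$ with a fixed set $R$. This operation changes the signs of the coordinates of $\chi(B,A)$ that belong to $R$. In particular, it preserves trading transforms.

\begin{defn}
For a family $\mathcal S\subseteq2^{[n]}$ let $L(\mathcal S)$ be the real span of the vectors $\chi(P,Q)$ with $P,Q\in\mathcal S$. The vectors in $L(\mathcal S)\cap T^n$ are the ties of $\mathcal S$. A height function is a real function $f$ on the ties such that
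\[
f(\x)+f(\y)+f(\z)=0\quad\text{whenever }\x+\y+\z=\zero .
\]
\end{defn}

A height function satisfies $f(-\x)=-f(\x)$. For a function with this property it is enough to check the condition on triples of nonzero ties.

\begin{lem}[Construction method]\label{constr}
Let $f$ be a height function for $\mathcal S\subseteq 2^{[n]}$. Then there are $R\subseteq[n]$ and a linear qualitative probability order on $[n]$ such that $P\sd R\prec Q\sd R$ whenever $P,Q\in\mathcal S$ and $f(\chi(Q,P))>0$.
\end{lem}

\begin{proof}
Let $L=L(\mathcal S)$. Since $T^n$ is finite, there is $\w\in L^\perp$ with $(\w,\x)\ne0$ for all $\x\in T^n\setminus L$. Extend $f$ by zero to $T^n$. Let $C$ be the set of those $\x\in T^n$ for which the first nonzero entry of
\[
\Bigl((\w,\x),\ f(\x),\ \sum_k2^kx_k\Bigr)
\]
exists and is positive. For $\x\neq\zero$ exactly one of $\pm\x$ lies in $C$. Suppose $\x,\y\in C$ and $\x+\y\in T^n$. If $(\w,\x)>0$ or $(\w,\y)>0$, then $\x+\y\in C$. Otherwise $\x$, $\y$ and $\x+\y$ are ties, all three entries add, and again $\x+\y\in C$.

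Let $R$ be the set of atoms $k$ whose unit vector ${\bf e}_k$ is not in $C$, and declare $X\prec Y$ when $\chi(Y\sd R,X\sd R)\in C$. By the above this is a linear order. It satisfies de Finetti's axiom, because the comparison depends only on $\chi(Y,X)$. By the choice of $R$ we have $X\prec X\cup\{k\}$ for $k\notin X$, so $\emptyset$ is the least set. The required inequalities hold by the definition of $C$.
\end{proof}

\begin{cor}\label{fail}
Let $(A_1,\ldots,A_k;B_1,\ldots,B_k)$ be a trading transform on $[n_0]$. Suppose that the family of its sets has a height function with $f(\chi(B_j,A_i))>0$ for all $i,j$. Then for every $n\ge n_0$ some linear qualitative probability order on $[n]$ has an initial segment violating $CC_k^*$.
\end{cor}

\begin{proof}
Unused atoms only add zero coordinates to the ties. Apply Lemma~\ref{constr} and take the sets that precede the least of the $B_j\sd R$.
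\end{proof}

As a first application we add one atom to the 18 that appeared in the proof of Theorem~\ref{t18}. (\citealp{EGS} add eight.) Let
\[
\bt_1=(1,1,1),\quad\bt_2=(1,-1,-1),\quad\bt_3=(-1,1,-1),\quad\bt_4=(-1,-1,1).
\]
The atoms are the triples $(a,b,\pm)$ with $a,b\in[3]$, and a further atom $*$. For $\bu,\bv\in\R^3$ define $\Phi(\bu,\bv)\in\R^{19}$ by
\begin{equation}\label{Phi}
\Phi(\bu,\bv)_{(a,b,\pm)}=\frac{1+u_a\pm v_b}2,\qquad
\Phi(\bu,\bv)_*=\frac{1+\sum_au_a+\sum_bv_b}4 .
\end{equation}
The linear part $\varphi$ of this affine map is injective. The vectors $\Phi(\bt_i,\zero)$ and $\Phi(\zero,\bt_j)$ have entries $0$ and $1$, so we may define sets by
\begin{equation}\label{eight}
\chi(A_i)=\Phi(\bt_i,\zero),\qquad\chi(B_j)=\Phi(\zero,\bt_j).
\end{equation}
They form a trading transform because $\sum_i\bt_i=\zero$. Their differences span the image of $\varphi$.

\begin{thm}\label{t19}
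There is an initial segment complex on $[n]$ violating $CC_4^*$ if and only if $n\ge19$.
\end{thm}

\begin{proof}
By Theorem~\ref{t18} and Corollary~\ref{fail} it suffices to find a suitable height function for the sets \eqref{eight}. If $\varphi(\bu,\bv)$ is a tie, then all the numbers $u_a\pm v_b$ lie in $\{0,\pm2\}$. This leaves two kinds of ties. In the first kind all six entries of $(\bu,\bv)$ are even, and $\bu=\zero$ or $\bv=\zero$. Here we put $f=0$. In the second kind all six entries are $\pm1$. The coordinate $*$ shows that their sum is $0$ or $\pm4$, so their product is $-1$. Here we put
\[
f=v_1v_2v_3=-u_1u_2u_3 .
\]
If three ties sum to zero, then by parity none or two of them are of the second kind. In the latter case these two have opposite $\bu$ or opposite $\bv$, and hence opposite values of $f$. So $f$ is a height function. Its value on $\chi(B_j,A_i)=\varphi(-\bt_i,\bt_j)$ is $1$.
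\end{proof}

\section{A nonthreshold initial segment on 14 atoms}

Below 19 atoms a longer trading transform is needed. Ours has length six. As in the magic square games of \citet{TZ95}, which go back to Gabelman, we begin with a $3\times3$ square. We regard it as the affine plane $\Z_3^2$ and use all twelve of its lines.

Identify the point $(i,j)$, where $i,j\in\{0,1,2\}$, with the atom $3i+j+1$. On these nine atoms the sets $A_k$, $A'_k$, $B_k$, $B'_k$, for $k\in\Z_3$, are given respectively by
\[
i=k,\qquad j\ne k,\qquad i+j=k,\qquad i-j\ne k .
\]
We distribute five more atoms among them as follows:
\[
\begin{array}{ll}
A_0=\{1,2,3,10,11,13,14\},\qquad & B_0=\{1,6,8,13\},\\
A_1=\{4,5,6,11,12,13\}, & B_1=\{2,4,9\},\\
A_2=\{7,8,9,10,12,13\}, & B_2=\{3,5,7\},\\[3pt]
A'_0=\{2,3,5,6,8,9,12\}, & B'_0=\{2,3,4,6,7,8,10,11,12\},\\
A'_1=\{1,3,4,6,7,9\}, & B'_1=\{1,2,5,6,7,9,11,12,13,14\},\\
A'_2=\{1,2,4,5,7,8\}, & B'_2=\{1,3,4,5,8,9,10,12,13\}.
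\end{array}
\]
Let $\mathcal S$ be the family of these twelve sets. The left and right columns form a trading transform. Note that no member of $\mathcal S$ contains all of $10,11,12,13$.

Our plan is this. Every tie is an integer combination of the twelve sets, and the total coefficient of the right column is determined modulo 6. We shall show that this residue lifts to a height function.

For $\x=(a_k,a'_k,b_k,b'_k)_{k\in\Z_3}\in\R^{12}$ put
\[
M\x=\sum_{k\in\Z_3}\bigl(a_k\chi(A_k)+a'_k\chi(A'_k)+b_k\chi(B_k)+b'_k\chi(B'_k)\bigr).
\]
Let $a=a_0+a_1+a_2$, and define $a',b,b'$ likewise. Call $\x$ \emph{balanced} if $a+a'+b+b'=0$. Then $L(\mathcal S)$ consists of the vectors $M\x$ with $\x$ balanced. We shall use the linear forms
\[
h=a+b',\qquad s=a'+b',\qquad t=b+b'.
\]
The coordinate of $M\x$ at the point $(i,j)$ is
\[
y_{ij}=a_i-a'_j+b_{i+j}-b'_{i-j}+s,
\]
and its coordinates at the atoms $10,\ldots,14$ are, in this order,
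\begin{gather*}
z_1=h-a_1-b'_1,\qquad z_2=h-a_2-b'_2,\\
z_3=h-a_0+a'_0,\qquad z_4=h-b'_0+b_0,\qquad z_5=a_0+b'_1 .
\end{gather*}

Two balanced vectors play a special role. The vector ${\bf r}$ has $a_k=a'_k=-1$ and $b_k=b'_k=1$. The vector ${\bf g}$ has $a_k=1$, $b_k=-1$ and $a'_k=b'_k=0$. For them
\begin{equation}\label{rg}
\begin{array}{lll}
M{\bf r}=\zero, & h({\bf r})=0,\quad & t({\bf r})=6,\\
M{\bf g}=(0,\ldots,0,2,2,2,2,1),\quad & h({\bf g})=3, & t({\bf g})=-3.
\end{array}
\end{equation}

\begin{lem}\label{integral}
Every tie of $\mathcal S$ equals $M\x$ for some balanced $\x\in\Z^{12}$.
\end{lem}

\begin{proof}
Write the tie as $M\x$ with $\x$ real and balanced. After adding a multiple of ${\bf r}$ we may assume that $a_0=0$. Put $c=a_2$. In this proof $\equiv$ is congruence of real numbers modulo $\Z$, so all $y_{ij}$ and $z_k$ are $\equiv0$. From $z_5$, $z_1$, $z_2$ we get in turn
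\[
b'_1\equiv0,\qquad a_1\equiv h,\qquad b'_2\equiv h-c .
\]
The equation $h=a+b'$ and the coordinates $z_3$, $z_4$, $y_{00}$ then give
\[
b'_0\equiv-h,\qquad a'_0\equiv-h,\qquad b_0\equiv-2h,\qquad s\equiv0 .
\]
Next, $y_{10}$, $y_{20}$, $y_{01}$, $y_{02}$ give
\[
b_1\equiv-2h,\qquad b_2\equiv-2c,\qquad a'_1\equiv c-3h,\qquad a'_2\equiv-2c .
\]
Substituting these values we find
\[
y_{21}\equiv h,\qquad y_{22}\equiv3c-h,\qquad s=a'+b'\equiv-4h-2c .
\]
Thus $h\equiv3c\equiv2c\equiv0$. Hence $c\equiv0$, and all twelve entries of $\x$ are integers.
\end{proof}

\begin{lem}\label{parseval}
If $\x$ is balanced, then $\sum_{i,j}y_{ij}^2+h^2+t^2=3\|\x\|^2$.
\end{lem}

\begin{proof}
Consider the following twelve vectors in $\{\pm1\}^{\mathcal S}$. Three are constant on each of the triples $(A_k)$, $(A'_k)$, $(B_k)$, $(B'_k)$, with signs $(+,+,+,+)$, $(+,-,-,+)$ and $(-,-,+,+)$. The other nine correspond to the points of the plane, and equal $+1$ exactly on the sets containing the point.

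The first three are mutually orthogonal. The vector of a point has sums $(-1,1,-1,1)$ on the four triples, so it is orthogonal to them. The vectors of two points are orthogonal, since exactly six lines contain one point and not the other. We thus have an orthogonal basis of vectors of squared length 12. Their inner products with $\x$ are $0$, $2h$, $2t$ and the numbers $2y_{ij}$. The lemma is Parseval's identity.
\end{proof}

For a tie $\y$ let $\nu(\y)$ be the number of its nonzero coordinates among the first nine.

\begin{lem}\label{support}
Let $\y=M\x$ be a tie, where $\x\in\Z^{12}$ is balanced.
\begin{enumerate}
\item If $\y=\zero$, then $t(\x)\equiv0\pmod6$.
\item If $\y\ne\zero$, then $\nu(\y)\ge4$.
\item If $t(\x)\equiv\pm2\pmod6$, then $\nu(\y)\ge7$.
\item If $t(\x)\equiv3\pmod6$, then $\nu(\y)\ge8$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{rg} we can write $\x=\x'+k{\bf g}+l{\bf r}$ with $k,l\in\Z$, so that $h'=h(\x')$ and $t'=t(\x')$ satisfy $|h'|\le1$ and $-2\le t'\le3$. The first nine coordinates of $M\x'$ are those of $\y$. By Lemma~\ref{parseval},
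\begin{equation}\label{nu}
\nu(\y)=3\|\x'\|^2-h'^2-t'^2 .
\end{equation}
As $\x'$ is an integer vector with sum zero, $\|\x'\|^2$ is even.
\smallskip

{\bf Case 1.} $\|\x'\|^2\le2$. Then $|t'|\le1$ and $M\x'=\chi(P,Q)$ for some $P,Q\in\mathcal S$, possibly equal. If $k>0$, take an atom among $10,\ldots,13$ that is not in $Q$. The coordinate of $\y$ at this atom is at least $2k$, which is impossible for a tie. If $k<0$, an atom among $10,\ldots,13$ that is not in $P$ gives a similar contradiction. So $k=0$ and $t(\x)\equiv t'\pmod6$, which makes (3) and (4) vacuous. If $\x'=\zero$, then $\y=\zero$ and $t(\x)\equiv0\pmod 6$. Otherwise \eqref{nu} gives $\nu(\y)\ge6-1-1=4$.
\smallskip

{\bf Case 2.} $\|\x'\|^2\ge4$. Since $\nu(\y)\le9$, equation \eqref{nu} forces $|t'|\ge2$. If $t'=\pm2$, then $\nu(\y)\ge12-1-4=7$, and (4) is vacuous because $t(\x)\equiv t'\pmod3$. If $t'=3$, then the entries of $\x'$ sum to $3$ on the right column and to $-3$ on the left. Hence $\|\x'\|^2\ge6$ and $\nu(\y)\ge18-1-9=8$.
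\end{proof}

\begin{thm}\label{t14}
For every $n\ge14$ there is a linear qualitative probability order on $[n]$ with an initial segment that violates $CC_6^*$, and hence is not threshold.
\end{thm}

\begin{proof}
By Lemmas~\ref{integral} and \ref{support}(1), every tie $\y=M\x$, with $\x\in\Z^{12}$ balanced, has a well defined residue $\tau(\y)=t(\x)\bmod6$. Put $f(\y)=0$ if $\tau(\y)=3$. Otherwise let $f(\y)$ be the representative of $\tau(\y)$ in $\{-2,\ldots,2\}$. Clearly $f(-\y)=-f(\y)$.

Let $\y_1,\y_2,\y_3$ be nonzero ties with sum $\zero$. Their residues sum to $0$ modulo 6. In each coordinate at most two of the three ties are nonzero, so
\begin{equation}\label{budget}
\nu(\y_1)+\nu(\y_2)+\nu(\y_3)\le18 .
\end{equation}
If one residue were $3$, the other two could not both lie in $\{0,\pm1\}$. By Lemma~\ref{support} the sum in \eqref{budget} would then be at least $8+7+4=19$. So no residue is $3$, and $f(\y_1)+f(\y_2)+f(\y_3)$ is a multiple of 6. If it were nonzero, all three terms would equal $2$ or all would equal $-2$, and the sum in \eqref{budget} would be at least $21$.

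Therefore $f$ is a height function. For $P$ in the left column and $Q$ in the right column we have $f(\chi(Q,P))=1$, and Corollary~\ref{fail} applies.
\end{proof}

\section{The number of initial segment complexes}

We now construct an exponentially large family on which heights can be prescribed at will. Its members are indexed by the words of an error-correcting code. The point is that every nonzero tie will have an approximate codeword as its head and another as its tail.

We use two standard existence results for expanders \citep{SS,HLW}. There are constants $D\ge1$ and $\gamma,\kappa\in(0,1)$ such that the following exist for all large even $m$.
\begin{enumerate}
\item[E1.] A list of at most $m/2$ subsets of $[m]$, called \emph{checks}. Each check has at most $D$ elements and each element lies in at most $D$ checks. Every $U\subseteq[m]$ with $|U|\le\gamma m$ has odd intersection with at least $|U|$ checks.
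\item[E2.] A graph on $[m]$ of maximum degree at most $D$, in which every $U$ with $|U|\le m/2$ has at least $\kappa|U|$ neighbours outside $U$.
\end{enumerate}
A word in $\F_2^m$ \emph{violates} a check if its support meets the check in an odd number of elements. The words violating no check form a linear code $\mathcal C$ with $|\mathcal C|\ge2^{m/2}$. Its nonzero words have weight greater than $\gamma m$.

Fix a constant $\varepsilon>0$ with $4D\varepsilon\le\gamma$ and $3\varepsilon(1+1/\kappa)\le\gamma$. Let $W$ be the set of words violating at most $D\varepsilon m$ checks. Call two words of $W$ \emph{close} if their Hamming distance is at most $\gamma m$. Their sum violates at most $2D\varepsilon m$ checks, so by E1 close words are in fact at distance at most $\gamma m/2$. Closeness is therefore an equivalence relation. We call its classes \emph{clusters}. Distinct codewords lie in distinct clusters. This clustering of approximate codewords is a known idea, used for instance by \citet{ABN}.

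Let $G$ be the graph of E2 with each check made into a clique. Its degrees are at most $D+D^2$. By E2 there is a constant integer $\rho\ge1$ such that any two sets with more than $\varepsilon m$ vertices are within distance $\rho$ in $G$. Indeed, the neighbourhoods of both sets exceed $m/2$ vertices after a bounded number of steps. Let $N_i$ and $N'_i$ be the balls of radius $\rho$ and $\rho+1$ about $i$. Call a set \emph{local} if it lies in some $N'_i$. All checks are local.

As atoms we take the pairs $(i,F)$ with $i\in[m]$ and $F\subseteq\F_2^{N'_i}$. There are at most $Km$ of them, for a constant $K$. For $c\in\mathcal C$ put
\[
S_c=\{(i,F)\mid c|_{N'_i}\in F\},
\]
and let $\mathcal S=\{S_c\mid c\in\mathcal C\}$.

\begin{lem}\label{free}
For every $g\colon\mathcal C\to\{0,1\}$ the family $\mathcal S$ has a height function with $f(\chi(S_c,S_{c'}))=g(c)-g(c')$ for all $c,c'\in\mathcal C$.
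\end{lem}

\begin{proof}
{\bf Step 1: local heads and tails.} Let $\z=\sum_c\mu(c)\chi(S_c)$ be a tie, where $\sum_c\mu(c)=0$. For a local set $E$ define a function $\z_E$ on $\F_2^E$ by
\[
\z_E(p)=\sum_{c:\ c|_E=p}\mu(c).
\]
The sum of $\z_E$ over any subset of $\F_2^E$ is a coordinate of $\z$. So $\z_E$ depends only on $\z$, and does so linearly. All these sums lie in $T$, and the total sum is $0$. Hence either $\z_E=0$ or $\z_E=\delta_p-\delta_q$, where $p\ne q$ are restrictions of codewords and $\delta_p$ is the indicator of $p$. In the latter case we call $p$ the \emph{head} and $q$ the \emph{tail} of $\z$ on $E$. If $E\subseteq E'$ are local and $\z_E\ne0$, then $\z_{E'}\ne0$, and the head and tail on $E'$ restrict to those on $E$.
\smallskip

{\bf Step 2: global heads and tails.} Suppose $\z\ne\zero$, and let $\sigma=\{j\mid\z_{\{j\}}\ne0\}$. For local $E$, the set $\sigma\cap E$ is empty if $\z_E=0$. Otherwise it is the set of positions where the head and tail on $E$ differ. Thus $\sigma$ is nonempty and has even intersection with every check, so $|\sigma|>\gamma m$. Call $i$ \emph{good} for $\z$ if $\z_{N_i}\ne0$, that is, if $N_i$ meets $\sigma$. By the choice of $\rho$, at most $\varepsilon m$ vertices are not good.

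Define words $\z^+,\z^-\in\F_2^m$ as follows. At a good vertex $i$ they take the values at $i$ of the head and the tail on $N_i$, respectively. Elsewhere they are $0$. Consider a check all of whose elements are good, and an element $i$ of it. For every $j$ in the check we have $N_j\subseteq N'_i$. So on this check $\z^+$ and $\z^-$ agree with the head and tail on $N'_i$, and therefore do not violate it. It follows that $\z^+,\z^-\in W$.

Extend $g$ to a function on $W$ that is constant on clusters, and put
\[
f(\z)=g(\z^+)-g(\z^-),\qquad f(\zero)=0 .
\]
Then $f(-\z)=-f(\z)$. If $\z=\chi(S_c,S_{c'})\ne\zero$, then $\z^+$ agrees with $c$ and $\z^-$ with $c'$ at all good vertices. Hence $f(\z)=g(c)-g(c')$.
\smallskip

{\bf Step 3: triples.} Let $\z_0,\z_1,\z_2$ be nonzero ties with sum $\zero$, indexed modulo 3. Let $U$ be the set of vertices good for all three. It omits at most $3\varepsilon m$ vertices.

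On a local set where all three ties are nonzero, the three heads and the three tails form the same multiset, and no head equals its own tail. So the three arrows from tail to head form a directed triangle. In other words, there is exactly one $e\in\{1,-1\}$ such that, for all $k$, the head of $\z_k$ is the tail of $\z_{k+e}$. For $i\in U$ let $e(i)$ be this sign on $N_i$. If $i,j\in U$ are adjacent, then $e(i)=e(j)$, since both equal the sign on $N'_i\supseteq N_i\cup N_j$.

The sign splits $U$ into two parts with no edges between them. The smaller part has at most $3\varepsilon m$ outside neighbours, so by E2 it has at most $3\varepsilon m/\kappa$ vertices. Thus there is a sign $e$ such that all but at most $3\varepsilon(1+1/\kappa)m\le\gamma m$ vertices $i$ lie in $U$ and have $e(i)=e$. For each $k$ the words $\z_k^+$ and $\z_{k+e}^-$ agree at these vertices, so they lie in one cluster. Therefore $f(\z_0)+f(\z_1)+f(\z_2)=0$.
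\end{proof}

\begin{thm}\label{count}
There is a constant $c_0>0$ such that, for all large $n$, the linear qualitative probability orders on $[n]$ have at least $2^{2^{c_0n}}$ different initial segments in total.
\end{thm}

\begin{proof}
Let $m$ be the largest even integer with $Km\le n$, and regard the sets $S_c$ as subsets of $[n]$. Take any $g\colon\mathcal C\to\{0,1\}$ that is not identically zero. Lemmas~\ref{free} and \ref{constr} give an order and a set $R$. Let $\Delta$ consist of the sets preceding the least $S_c\sd R$ with $g(c)=1$. Then $S_c\sd R\in\Delta$ if and only if $g(c)=0$, so the pair $(\Delta,R)$ determines $g$. Hence at least $2^{-n}\bigl(2^{2^{m/2}}-1\bigr)$ different complexes $\Delta$ arise, and any positive $c_0<1/(2K)$ will do.
\end{proof}

The least number of threshold complexes whose union is $\Delta$ is the \emph{dimension} of the game whose losing coalitions form $\Delta$. \citet{OS} showed that it can be exponential for shifted complexes. In the smaller class of initial segment complexes this behaviour is typical.

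\begin{cor}
The proportion of initial segment complexes on $[n]$ that are a union, or an intersection, of at most $2^{c_0n/2}$ threshold complexes tends to zero.
\end{cor}

\begin{proof}
For $n\ge2$ there are at most $2^{n^2}$ threshold functions of $n$ variables \citep{Mu}. So there are at most $2^{dn^2+1}$ unions or intersections of $d$ of them, repetitions allowed. Now apply Theorem~\ref{count}.
\end{proof}

\section{Acyclic games and a counterexample to the conjectured characterization}

Let $\Delta$ be a simplicial complex. The \emph{Winder existential ordering} \citep{TZ99} puts $X\prec_WY$ if there is a set $Z$, disjoint from $X\sd Y$, with $(X\setminus Y)\cup Z\in\Delta$ and $(Y\setminus X)\cup Z\notin\Delta$. Equivalently,
\begin{equation}\label{winder}
X\prec_WY\iff\chi(Y,X)=\chi(Q,P)\text{ for some }P\in\Delta,\ Q\notin\Delta .
\end{equation}
The complex is \emph{strongly acyclic} if $\prec_W$ has no cycles. Conjecture 1 of \citet{EGS} states that the strongly acyclic complexes are exactly the initial segment complexes. Their Conjecture 2 states that for a strongly acyclic complex $\prec_W$ extends to a qualitative probability order. We shall see that both are false.

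Return to the sets \eqref{eight} and delete the four atoms $(3,2,\pm)$ and $(3,3,\pm)$. In this section $\Phi$, $\varphi$, $A_i$ and $B_j$ refer to the remaining 15 atoms. The eight sets still form a trading transform, $\varphi$ is still injective, and the differences of the sets span its image $L$.

\begin{lem}\label{slice}
The space $L$ contains no unit vector ${\bf e}_k$. The only $0$--$1$ vectors in the image of $\Phi$ are the eight vectors $\chi(A_i)$ and $\chi(B_j)$.
\end{lem}

\begin{proof}
On $L$, for each $a\in\{1,2\}$, the sum of the coordinates $(a,b,+)$ and $(a,b,-)$ does not depend on $b$. The difference of the coordinates $(a,1,+)$ and $(a,1,-)$ does not depend on $a\in[3]$. The coordinate $*$ is a linear combination of the others. So every coordinate occurs in a linear equation that holds on $L$, which proves the first claim.

Suppose that $\Phi(\bu,\bv)$ is a $0$--$1$ vector. For each of the seven remaining pairs $(a,b)$, one of $u_a,v_b$ is $0$ and the other is $\pm1$. These pairs form a connected spanning subgraph of $K_{3,3}$. Hence one of $\bu,\bv$ is $\zero$ and the other lies in $\{\pm1\}^3$. By the coordinate $*$ in \eqref{Phi}, the entries of the latter sum to $3$ or $-1$, so it is one of the $\bt_i$.
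\end{proof}

\begin{thm}\label{t15}
There is a strongly acyclic simplicial complex on $[15]$ that is not an initial segment complex. Its Winder existential ordering does not extend to a qualitative probability order.
\end{thm}

\begin{proof}
Choose $\w\in L^\perp$ with $(\w,\x)\ne0$ for all $\x\in T^{15}\setminus L$. The eight sets have a common weight $q$. By Lemma~\ref{slice} no other set has weight $q$, and no $w_k$ is zero. Let $R=\{k\mid w_k<0\}$, and put
\[
\Gamma=\{X\mid w(X)<q\}\cup\{A_1,A_2,A_3,A_4\},\qquad\Delta=\{X\sd R\mid X\in\Gamma\}.
\]
Removing an element from $X\sd R$ strictly decreases $w(X)$, so $\Delta$ is a simplicial complex. The sets $A_i\sd R$ and $B_j\sd R$ show that it violates $CC_4^*$. By Theorem~\ref{t18} it is not an initial segment complex. An order whose strict part contains $\prec_W$ would put every $A_i\sd R$ before every $B_j\sd R$, and Theorem~\ref{t18} excludes this too.

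Suppose that $\prec_W$ has a cycle. Taking symmetric differences with $R$ and using \eqref{winder}, we obtain a cyclic sequence of sets $X_l$ with
\[
\chi(X_{l+1},X_l)=\chi(Q_l,P_l),\qquad P_l\in\Gamma,\quad Q_l\notin\Gamma .
\]
Here $w(P_l)\le q\le w(Q_l)$. The steps sum to zero, so all these inequalities are equalities. Each step is therefore of the form $\chi(B_j,A_i)=\varphi(-\bt_i,\bt_j)$.

Consider two consecutive steps $\varphi(-\bt_i,\bt_j)$ and $\varphi(-\bt_{i'},\bt_{j'})$. Their sum is $\chi(X_{l+2},X_l)$, which lies in $T^{15}$. The vectors $\bt_j$ and $\bt_{j'}$ agree in some coordinate $b$. If $\bt_i$ and $\bt_{i'}$ agreed in a coordinate $a\in\{1,2\}$, the sum would have an entry $\pm2$ at one of the atoms $(a,b,\pm)$. So they differ in the first two coordinates, and hence agree in the third.

It follows that $u_3$ has the same nonzero value in all the steps $\varphi(\bu,\bv)$ of the cycle. Since $\varphi$ is injective, the steps cannot sum to zero. This contradiction shows that $\Delta$ is strongly acyclic.
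\end{proof}

\section{Conclusion}

The initial segment complexes lie strictly between the threshold complexes and the strongly acyclic ones, and they far outnumber the former. The first inclusion is strict on 14 atoms and the second on 15.

We have not shown that either of these two numbers is the least possible. A violation of $CC_2^*$ gives a cycle of length two in $\prec_W$, so all three classes satisfy $CC_2^*$. In threshold logic this condition is known as 2-asummability, or complete monotonicity. The computer enumeration of \citet{MTB} shows that it implies thresholdness for at most eight variables. The three classes therefore coincide for $n\le8$, and the smallest nonthreshold initial segment has between 9 and 14 atoms. By Theorem~\ref{t18}, a trading transform that certifies it must have length at least five. It also remains open to find a characterization of initial segment complexes in place of the conjectured one.

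\end{document}
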